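\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Notation}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\PI}{\mathbb{P}_{\mathrm{inv}}}
\newcommand{\W}{\mathcal{W}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\begin{frontmatter}
\title{A short proof of McKemmie's theorem on invariable generation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
McKemmie proved that four random elements of a finite group of Lie type over a large field invariably generate it with probability bounded away from zero, while for three elements the probability tends to zero as the rank and then the field size grow. We give a short proof which treats the classical groups together and needs no hypothesis on the field. Two counting theorems of Steinberg couple a random group element exactly with a random element of the Weyl group. Two elementary operations on cycles then allow the known results on unsigned permutations to be applied as they stand.
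\end{abstract}
\end{frontmatter}

\section{Introduction}

Factorising an integer polynomial modulo primes reveals elements of its Galois group only up to conjugacy. This led Dixon \cite{Dixon} to the following notion.

\begin{definition}
Elements $g_1,\dots,g_k$ \emph{invariably generate} a finite group $G$ if no proper subgroup contains a conjugate of each of them. We write $\PI(G,k)$ for the probability that $k$ random elements do so. Unless otherwise stated, random elements are uniform and independent.
\end{definition}

For symmetric groups, Pemantle, Peres and Rivin \cite{PPR} showed that four random elements are enough, and Eberhard, Ford and Green \cite{EFG} showed that three are not. We need these results in the following form. A \emph{common size} of several permutations of degree $n$ is an integer $0<\ell<n$ such that each of them has a set of cycles of total length $\ell$. A \emph{Poisson multiset} is a random multiset of positive integers with independent multiplicities, that of $j$ being Poisson with mean $1/j$.

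\begin{theorem}\label{perm}
\leavevmode
\begin{enumerate}[(a)]
\item \textup{(\cite{PPR}; \cite[Theorem~1.1]{EFG})} For some absolute $b>0$, four random elements of $S_n$ have no common size with probability at least $b$.
\item \textup{(\cite[Corollary~3.9]{EFG})} Three independent Poisson multisets almost surely have non-empty finite submultisets with the same sum.
\item \textup{(\cite{AT}; \cite[Lemma~1.3]{EFG})} For fixed $L$ and $n\to\infty$, the multiset of cycle lengths at most $L$ of a random element of $S_n$ converges in distribution to the part of a Poisson multiset in $[1,L]$.
\end{enumerate}
\end{theorem}

Groups of Lie type of bounded rank were treated by Garzoni and McKemmie \cite[Theorems~1.1 and~1.4]{GM}.

\begin{theorem}\label{bounded}
For each $R$ there is $c_R>0$ such that $\PI(G,2)\ge c_R$ for every finite simple group $G$ of Lie type of rank at most $R$.
\end{theorem}

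As in \cite{McK}, a finite group of Lie type means a central quotient of the group of fixed points of a Steinberg endomorphism of a simple simply connected algebraic group. We omit the finitely many that are not quasisimple, all of which have $q\le3$. We prove the following.

\begin{theorem}\label{main}
Let $G$ be a finite group of Lie type of rank $r$ over $\F_q$.
\begin{enumerate}[(a)]
\item $\PI(G,4)>c$ for an absolute constant $c>0$.
\item $\PI(G,3)\to0$ as $r\to\infty$, uniformly in $q$.
\end{enumerate}
\end{theorem}

This contains the main theorem of McKemmie \cite{McK}, which asserts (a) for $q$ larger than an absolute constant, and (b) in the form $\lim_{q\to\infty}\lim_{r\to\infty}\PI(G,3)=0$. The case of small fields is left open in \cite{GM}. Fulman and Guralnick \cite[Corollary~5.4]{FG25} have since proved (b) for $SL_n(q)$. We know of no earlier proof of the other small field cases.

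Besides textbook facts, we use Theorems~\ref{perm} and~\ref{bounded} and a theorem of Fulman and Guralnick on irreducible subgroups (Theorem~\ref{irred}). All three are also inputs to \cite{McK}. We keep McKemmie's plan of passing to the Weyl group through maximal tori, and her use of elements of opposite sign for $\Omega_{2n+1}(q)$ and $Sp_{2n}(2^a)$, but we use no result proved in \cite{McK}.

The argument is simpler in three ways. First, \cite{McK} compares $G$ with its Weyl group approximately, quoting bounds on the proportion of separable elements and carrying the errors through the proof. We use an exact double count. This count is known: it underlies work of Lehrer \cite{Lehrer}, Isaacs, Kantor and Spaltenstein \cite{IKS} and Niemeyer and Praeger \cite{NP}, and the same idea is applied to $SL_n(q)$ in \cite{FG25}. Second, for orthogonal groups \cite{McK} modifies the proof in \cite{EFG} so as to follow the signs of cycles. We dispose of the signs by noting that four vectors in $\F_2^3$ are dependent. Third, one lemma on tori replaces the separate analyses of five families of groups.

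Section~\ref{tori} describes the tori, Section~\ref{dist} gives the double count, Section~\ref{weyl} contains the lemmas on cycles, and Section~\ref{proof} deduces Theorem~\ref{main}.

\section{Maximal tori and separable elements}\label{tori}

\begin{notation}
In Sections~\ref{tori}--\ref{weyl}, $n\ge4$ and $G$ is one of
\begin{equation}\label{list}
SL_n(q),\quad SU_n(q),\quad Sp_{2n}(q),\quad \Omega_{2n+1}(q)\ (q\text{ odd}),\quad \Omega^\pm_{2n}(q).
\end{equation}
Put $e=1$ in the first two cases and $e=2$ in the others. Put $\delta=-1$ in the unitary case and $\delta=1$ otherwise. Let $K=\overline{\F}_q$ have characteristic $p$. Let $X$ be $GL_n(K)$, $Sp_{2n}(K)$ or the identity component of the orthogonal group, as appropriate, and let $\sigma$ be the usual Steinberg endomorphism with $G=X_\sigma'$. The index $|X_\sigma:G|$ is prime to $p$ and at most $q+1$.

Let $V$ be the natural module of $G$, and let $F$ be the Frobenius map of $E=V\otimes K$ with fixed set $V$. We identify subspaces of $V$ with $F$-stable subspaces of $E$. Outside the unitary case, $F(xv)=\sigma(x)F(v)$ for $x\in X$ and $v\in E$. In the unitary case we take $(u,v)=\sum_a u_av_a^q$ on $E=K^n$, and $\sigma(x)$ is the inverse transpose of $(x_{ab}^q)$. Then $F(xv)=\sigma^2(x)F(v)$ and $(\sigma(x)u,xv)=(u,v)$.
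\end{notation}

An element is \emph{separable} if its eigenvalues on $E$ are distinct. Such elements are regular semisimple, so \cite[Theorem~1.5]{FG} gives the following. (Its first part covers bounded $q$ and its second part covers $q\to\infty$.)

\begin{theorem}\label{irred}
Let $Y$ be the set of separable elements lying in some irreducible maximal subgroup of $G$, not counting the subgroups $O^\pm_{2n}(q)$ of $Sp_{2n}(q)$ for even $q$. Then $|Y|/|G|\to0$ as $n\to\infty$, uniformly in $q$.
\end{theorem}

Let $T$ be a $\sigma$-stable maximal torus of $X$. An element of $X$ conjugating the diagonal torus to $T$ takes the standard basis of $E$ to a basis of eigenvectors $v_i$ of $T$ with distinct weights $\chi_i$. The indices are $1,\dots,n$ if $e=1$. If $e=2$ they are $\pm1,\dots,\pm n$, together with $0$ for $\Omega_{2n+1}(q)$, and $\chi_{-i}=\chi_i^{-1}$. The weights $\chi_1,\dots,\chi_n$ identify $T$ with $(K^\times)^n$. The rule
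\begin{equation}\label{defw}
\chi_{w(i)}(\sigma(t))=\chi_i(t)^{\delta q}\qquad(t\in T)
\end{equation}
defines a permutation $w=w_T$, which is a signed permutation if $e=2$. Comparing weights shows that $F$ permutes the lines $Kv_i$ as $w$ does, or as $w^2$ does in the unitary case. It also shows that $(v_j,v_i)\neq0$ only for $j=-i$ if $e=2$, and only for $j=w(i)$ in the unitary case.

By a \emph{cycle} of $w$ we mean a cycle $\gamma$ of its image in $S_n$. Its \emph{sign} $\epsilon_\gamma$ is $\delta^{|\gamma|}$ if $e=1$, and is given by $w^{|\gamma|}(i)=\epsilon_\gamma i$ for $i\in\gamma$ if $e=2$. The sign of $w$ is $\prod_\gamma\epsilon_\gamma$. The \emph{block} $V_\gamma\le V$ is the $F$-stable span of the $v_i$ with $|i|\in\gamma$, and has dimension $e|\gamma|$. Let $V_0$ be the span of $v_0$, or zero if there is no $v_0$. Then
\[
V=V_0\oplus\bigoplus_\gamma V_\gamma ,
\]
and if there is a form, the summands are mutually orthogonal and hence non-degenerate. The next lemma collects well-known facts.

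\begin{lemma}\label{blocks}
\leavevmode
\begin{enumerate}[(a)]
\item $T_\sigma\cong\prod_\gamma\{t_\gamma\in K^\times: t_\gamma^{q^{|\gamma|}}=t_\gamma^{\epsilon_\gamma}\}$. The eigenvalues of $(t_\gamma)$ on $V_\gamma$ are $t_\gamma^{(\delta q)^i}$ for $0\le i<|\gamma|$, together with their inverses if $e=2$.
\item If $G$ is orthogonal, then $V_\gamma$ has type $\epsilon_\gamma$.
\item If $G=Sp_{2n}(q)$ with $q$ even, and a separable $s\in T_\sigma$ lies in a subgroup $O^\epsilon_{2n}(q)$, then $w$ has sign $\epsilon$.
\item A subspace invariant under a separable $s\in T_\sigma$ is the sum of its intersections with $V_0$ and the blocks. Its intersection with $V_\gamma$ is $0$, $V_\gamma$, or a totally isotropic subspace of half the dimension. The last case requires that $\gamma$ is positive and $G\ne SL_n(q)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{defw}, $\sigma(t)=t$ if and only if $\chi_{w(i)}(t)=\chi_i(t)^{\delta q}$ for all $i$. Take $t_\gamma=\chi_i(t)$ for one $i\in\gamma$.

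(b) Let $i\in\gamma$. The singular vectors $v_{w^a(i)}$, $0\le a<|\gamma|$, span a maximal totally singular subspace $S$ of $V_\gamma\otimes K$. If $\gamma$ is positive then $F(S)=S$. If $\gamma$ is negative then $S\cap F(S)$ is a hyperplane of $S$, so $F$ exchanges the two families of maximal totally singular subspaces and stabilises no such subspace.

(c) The quadratic form $Q$ in question satisfies $Q(v_i)=\chi_i(s)^2Q(v_i)$. Since $\chi_i(s)\ne\chi_{-i}(s)$, each $v_i$ is singular. So the proof of (b) applies to $Q$, and types multiply over orthogonal sums.

(d) The subspace is spanned over $K$ by a union of $F$-orbits of lines $Kv_i$. The lines of $V_\gamma$ form one orbit if $\gamma$ is negative or $G=SL_n(q)$. Otherwise they form two orbits, exchanged by $i\mapsto-i$ (by $w$ in the unitary case), so each orbit spans a totally isotropic subspace.
\end{proof}

\section{Distribution of semisimple parts}\label{dist}

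The Weyl group $W$ of $X$ is $S_n$ if $e=1$, the group of all signed permutations for $Sp_{2n}(q)$ and $\Omega_{2n+1}(q)$, and its subgroup of elements of sign $+1$ for $\Omega^\pm_{2n}(q)$. Let $\W$ be the coset of elements of sign $-1$ if $G=\Omega_{2n}^-(q)$, and let $\W=W$ otherwise. The map $T\mapsto w_T$ induces a bijection from $X_\sigma$-classes of $\sigma$-stable maximal tori to $W$-classes in $\W$, and $|N_{X_\sigma}(T):T_\sigma|=|C_W(w_T)|$; see \cite[Section~25.1]{MT}.

\begin{proposition}\label{coupling}
One can assign to each $g\in G$ a $\sigma$-stable maximal torus $T(g)$, containing the semisimple part $g_s$, so that for random $g$:
\begin{enumerate}[(a)]
\item up to $W$-conjugacy, $w_{T(g)}$ is distributed as a random element of $\W$;
\item given $T(g)=T$, the element $g_s$ is uniform in $T\cap G$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $s\in G$ be semisimple and $C=C_X(s)^\circ$. Then $C$ is reductive, it contains all unipotent elements commuting with $s$, and its maximal tori are the maximal tori of $X$ containing $s$ \cite[Section~14.1]{MT}. By two theorems of Steinberg \cite[Theorems~3.4.1 and~6.6.1]{Carter}, the number of $\sigma$-stable maximal tori of $C$ and the number of unipotent elements of $C_\sigma$ both equal $|C_\sigma|_p^2$. These unipotent elements lie in $G$, since $p\nmid|X_\sigma:G|$. So there are as many $g\in G$ with $g_s=s$ as there are $\sigma$-stable maximal tori containing $s$. Matching them for each $s$ gives a bijection $g\mapsto(T(g),g_s)$ from $G$ to the set of all pairs $(T,s)$ with $s\in T\cap G$. This proves (b).

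The probability that $T(g)$ is $X_\sigma$-conjugate to a given $T$ is now
\[
\frac{|X_\sigma|}{|T_\sigma|\,|C_W(w_T)|}\cdot\frac{|T\cap G|}{|G|}\ \ge\ \frac1{|C_W(w_T)|},
\]
because $|T_\sigma:T\cap G|\le|X_\sigma:G|$. The right side is the proportion of $\W$ in the class of $w_T$. Both sides sum to $1$ over the classes, so equality holds.
\end{proof}

In particular, the cycle lengths of $w_{T(g)}$ are those of a random element of $S_n$. If $e=2$ then, given the lengths, the signs are uniform, subject to having the prescribed product when $G=\Omega_{2n}^\pm(q)$.

From now on $L\ge22$ is an integer. A cycle, or its block, is \emph{long} if the cycle has length greater than $L$, and \emph{short} otherwise.

\begin{lemma}\label{simple}
Suppose that the long cycles of $w_T$ have distinct lengths, and let $s\in T\cap G$ be random. With probability at least $1-1/L$, every eigenvalue of $s$ on a long block has multiplicity one on $E$.
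\end{lemma}

\begin{proof}
Write $s=(t_\gamma)$ and $\tau_\gamma=t_\gamma+t_\gamma^{-1}$. By Lemma~\ref{blocks}(a), $\tau_\gamma\in\F_{q^{|\gamma|}}$, and the values of $\lambda+\lambda^{-1}$ at the eigenvalues $\lambda$ on $V_\gamma$ are $\tau_\gamma^{q^i}$, $0\le i<|\gamma|$. Suppose that $\tau_\gamma$ has degree exactly $|\gamma|$ over $\F_q$ for every long $\gamma$. On a long block these values are then distinct and different from $\pm2$, so the eigenvalues are distinct. None of them occurs on another summand, where $\lambda+\lambda^{-1}$ has a different degree.

At most $2q^{j/2}$ elements of $\F_{q^j}$ have degree less than $j$ over $\F_q$, and each equals $t+t^{-1}$ for at most two $t$. As $|T_\sigma:T\cap G|\le q+1$, our supposition fails with probability at most
\[
\sum_{j>L}(q+1)\frac{4q^{j/2}}{q^j-1}\le\sum_{j>L}12\,q^{1-j/2}\le 60\cdot2^{-L/2}\le\frac1L.\qedhere
\]
\end{proof}

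\section{Long cycles in Weyl groups}\label{weyl}

In a random element of $S_n$, the expected number of $j$-cycles is at most $1/j$, and that of pairs of $j$-cycles is at most $1/j^2$. By Markov's inequality,
\begin{equation}\label{markov}
\Prob(\text{two long cycles have equal length})\le\frac1L,\qquad
\Prob(\text{short cycles cover more than $L^2$ points})\le\frac1L.
\end{equation}
For four elements, we remove the short cycles by merging them into the longest one.

\begin{lemma}\label{four}
Let $L\ge16/b$. There is $b_L>0$ such that for all $n>L^2$, with probability at least $b_L$, four random elements of $S_n$ have no common size and each has only long cycles, of distinct lengths.
\end{lemma}

\begin{proof}
By Theorem~\ref{perm}(a), with probability at least $b-8/L\ge b/2$ there is no common size and none of the four cycle types lies in either event of \eqref{markov}. For a cycle type $\mu$ outside those events, form $\mu'$ by deleting the short parts and adding their sum to the largest part, which is long since $n>L^2$. The parts of $\mu'$ are long and distinct. Every subsum of $\mu'$ is a subsum of $\mu$, so no common size is created.

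The probability of a cycle type is at most the reciprocal of the product of its parts, with equality if the parts are distinct. The largest part grew by a factor of at most $L+1$, so $\Prob(\mu')\ge\Prob(\mu)/(L+1)$. Also $\mu$ is determined by $\mu'$ and the deleted parts, for which the number of possibilities is at most some $N=N(L)$. Hence $b_L=\frac b2\,(N(L+1))^{-4}$ will do.
\end{proof}

For three elements, we add common sizes together so that their signs cancel.

\begin{lemma}\label{three}
Fix $L$ and let $w_1,w_2,w_3\in\W$ be random. With probability tending to $1$ as $n\to\infty$, there is an integer $0<\ell<n$ such that each $w_i$ has a set $A_i$ of long cycles with total length $\ell$ and $\prod_{\gamma\in A_i}\epsilon_\gamma=1$.
\end{lemma}

\begin{proof}
Say that three multisets have a \emph{match} in an interval if they have non-empty finite submultisets, contained in that interval, with the same sum. Take three independent Poisson multisets and an integer $a$. The event that they have no entry at most $a$ has positive probability, and on this event there is almost surely a match in $(a,\infty)$, by Theorem~\ref{perm}(b). The existence of such a match is independent of this event, so it has probability $1$.

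Given $\eta>0$, we can therefore choose $L=L_0<L_1<\dots<L_4$ so that, with probability greater than $1-\eta$, each of the four intervals $(L_{m-1},L_m]$ contains a match. By Theorem~\ref{perm}(c), the same holds for the cycle lengths of $w_1,w_2,w_3$ when $n$ is large.

Each match consists of three sets of cycles, whose products of signs form a vector in $\{\pm1\}^3\cong\F_2^3$. Some non-empty subfamily of the four vectors has product $(1,1,1)$. The corresponding matches are disjoint, and their union gives $A_1,A_2,A_3$. Finally $\ell<n$ whenever the cycle of $w_1$ through $1$ is longer than $L_4$, which has probability $1-L_4/n$.
\end{proof}

\begin{lemma}\label{negative}
If $G\ne SL_n(q)$, a random element of $\W$ has a negative cycle with probability tending to $1$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Since $\sum_{j\text{ odd}}1/j$ diverges, Theorem~\ref{perm}(c) shows that the number $m$ of cycles of odd length tends to infinity in probability. In the unitary case these cycles are negative. If $e=2$ then, given the lengths, they are all positive with probability at most $2^{1-m}$.
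\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

If $G$ is perfect and $HZ(G)=G$, then $H\ge H'=G$. So $\PI(G,k)=\PI(G/Z(G),k)$. Since $\PI(G,4)\ge\PI(G,2)$, Theorem~\ref{bounded} deals with bounded rank. We may thus assume that $G$ is in the list \eqref{list} and that $n$ is large. For random $g_i\in G$, write $s_i$ for the semisimple part, $T_i=T(g_i)$ and $w_i=w_{T_i}$. By Proposition~\ref{coupling}, the results of Section~\ref{weyl}, which do not involve $q$, apply to the $w_i$, and Lemma~\ref{simple} applies to $s_i$ given $T_i$.

\begin{proof}[Proof of (a)]
Fix $L\ge\max(22,16/b)$ and consider the following conditions.
\begin{enumerate}[(i)]
\item The images of $w_1,\dots,w_4$ in $S_n$ have no common size, and each has only long cycles, of distinct lengths.
\item If $G$ is $Sp_{2n}(q)$ or $\Omega_{2n+1}(q)$, then $w_1$ and $w_2$ have opposite signs.
\item Every $s_i$ is separable, so that $g_i=s_i\in T_i$.
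\item $g_1\notin Y$, and if $G\ne SL_n(q)$ then $w_1$ has a negative cycle.
\end{enumerate}
By Lemmas~\ref{four} and~\ref{simple}, conditions (i)--(iii) hold with probability at least $b_L\cdot\frac12\cdot(1-4/L)\ge b_L/4$. By Theorem~\ref{irred} and Lemma~\ref{negative}, all four hold with probability at least $b_L/8$ once $n$ exceeds an absolute constant. We show that they force invariable generation.

Suppose not. After conjugating each $g_i$ together with $T_i$, all the $g_i$ lie in one maximal subgroup $H$. If $H$ is irreducible, then by (iv) it is an orthogonal subgroup of $Sp_{2n}(q)$ with $q$ even, and Lemma~\ref{blocks}(c) contradicts (ii). So $H$ has a minimal non-zero invariant subspace $U\ne V$. If there is a form, then $U\cap U^\perp$ is $U$ or $0$. We apply Lemma~\ref{blocks}(d) to each $g_i$.

Suppose that there is a form and $U\le U^\perp$. For each $i$, the space $U$ is then a sum of halves of blocks of positive cycles of $w_i$, and these cycles have total length $2\dim U/e$. By (i) this length is $n$, so every cycle of $w_1$ is positive, contrary to (iv).

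Otherwise $G=SL_n(q)$ or $U$ is non-degenerate. If $G=\Omega_{2n+1}(q)$, replace $U$ by $U^\perp$ if necessary to make $\dim U$ even. For each $i$, the space $U$ is now a sum of whole blocks, whose cycles have total length $\dim U/e$. By (i) this length is $n$. Since $U\ne V$, we have $G=\Omega_{2n+1}(q)$. By Lemma~\ref{blocks}(b) the sign of every $w_i$ equals the type of $U$, contrary to (ii).
\end{proof}

\begin{proof}[Proof of (b)]
Fix $L\ge22$. By \eqref{markov} and Lemmas~\ref{simple} and~\ref{three}, with probability at least $1-6/L-o(1)$ the sets $A_1,A_2,A_3$ exist and all eigenvalues of each $s_i$ on its long blocks have multiplicity one. Here $o(1)$ tends to $0$ as $n\to\infty$ and is independent of $q$. In this event $U_i=\bigoplus_{\gamma\in A_i}V_\gamma$ is, over $K$, a sum of full eigenspaces of $s_i$. It is therefore invariant under $g_i$, which commutes with $s_i$.

The $U_i$ are proper non-zero subspaces of the same dimension $e\ell$. They are non-degenerate if there is a form, and of plus type if $G$ is orthogonal, by Lemma~\ref{blocks}(b). By Witt's lemma they lie in one orbit of the full isometry group $I$ of $V$, where $I=GL(V)$ in the linear case. The stabiliser of $U_1$ maps onto $I/G$: it contains elements of every determinant occurring in $I$, and in the orthogonal case it contains reflections in vectors of every non-zero norm. So the $U_i$ lie in one $G$-orbit, and the stabiliser of $U_1$ in $G$ is a proper subgroup containing a conjugate of each $g_i$. Hence
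\[
\limsup_{n\to\infty}\ \sup_q\ \PI(G,3)\le\frac6L ,
\]
and $L$ can be taken arbitrarily large.
\end{proof}

\begin{remark}
The proof of (b) uses neither Theorem~\ref{bounded} nor Theorem~\ref{irred}, so it is independent of the classification of finite simple groups.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AT} R.~Arratia, S.~Tavar\'e, The cycle structure of random permutations, Ann. Probab. 20 (1992), 1567--1591.

\bibitem{Carter} R.~W.~Carter, Finite Groups of Lie Type: Conjugacy Classes and Complex Characters, Wiley, 1985.

\bibitem{Dixon} J.~D.~Dixon, Random sets which invariably generate the symmetric group, Discrete Math. 105 (1992), 25--39.

\bibitem{EFG} S.~Eberhard, K.~Ford, B.~Green, Invariable generation of the symmetric group, Duke Math. J. 166 (2017), 1573--1590. Numbering as in arXiv:1508.01870.

\bibitem{FG} J.~Fulman, R.~Guralnick, Derangements in finite classical groups for actions related to extension field and imprimitive subgroups and the solution of the Boston--Shalev conjecture, Trans. Amer. Math. Soc. 370 (2018), 4601--4622. Numbering as in arXiv:1508.00039.

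\bibitem{FG25} J.~Fulman, R.~Guralnick, Derangements in finite classical groups and characteristic polynomials of random matrices, arXiv:2507.21025.

\bibitem{GM} D.~Garzoni, E.~McKemmie, On the probability of generating invariably a finite simple group, J. Pure Appl. Algebra 227 (2023). Numbering as in arXiv:2008.03812.

\bibitem{IKS} I.~M.~Isaacs, W.~M.~Kantor, N.~Spaltenstein, On the probability that a group element is $p$-singular, J. Algebra 176 (1995), 139--181.

\bibitem{Lehrer} G.~I.~Lehrer, Rational tori, semisimple orbits and the topology of hyperplane complements, Comment. Math. Helv. 67 (1992), 226--251.

\bibitem{MT} G.~Malle, D.~Testerman, Linear Algebraic Groups and Finite Groups of Lie Type, Cambridge University Press, 2011.

\bibitem{McK} E.~McKemmie, Invariable generation of finite classical groups, J. Algebra 585 (2021); arXiv:1910.03623.

\bibitem{NP} A.~C.~Niemeyer, C.~E.~Praeger, Estimating proportions of elements in finite groups of Lie type, J. Algebra 324 (2010), 122--145.

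\bibitem{PPR} R.~Pemantle, Y.~Peres, I.~Rivin, Four random permutations conjugated by an adversary generate $S_n$ with high probability, Random Structures Algorithms 49 (2016), 409--428.

\end{thebibliography}
\end{document}
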